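\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} Maximizing the number of cliques of a fixed size in graphs with a forbidden tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CONJ}[THM]{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
  Let $k_t(G)$ be the number of cliques of size $t$ in a graph $G$. Gan, Loh
  and Sudakov conjectured, and Chase proved, that for $t\geq 3$ a disjoint
  union of cliques maximizes $k_t(G)$ among $n$-vertex graphs with no
  $m$-edge star. A conjecture of Alon and Shikhelman says that the star can
  be replaced by any tree with $m$ edges. For general trees, this was known
  only when $t$ grows at least logarithmically with $m$. We prove it for all
  $t\geq 1000$, all trees and all $n$, and we determine the extremal graphs.
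\end{abstract}

\section{Introduction} \label{sec:introduction}

For a graph $G$, let $i_t(G)$ and $k_t(G)$ count its independent sets and its
cliques of size $t$, respectively. Settling a conjecture of Engbers and Galvin
\cite{EG}, Gan, Loh and Sudakov \cite{GLS} proved that for $t\geq3$ and
$\delta\leq n/2$, no $n$-vertex graph of minimum degree at least $\delta$ has
more independent sets of size $t$ than $K_{\delta,n-\delta}$. In the
complement, this is the case $a=1$ of the following statement: if $n=am+b$
with $0\leq b<m$, then an $n$-vertex graph of maximum degree less than $m$ has
at most $a\binom mt+\binom bt$ cliques of size $t$. They conjectured the
statement for all $a$. Chase \cite{Ch} proved it, and Chao and Dong \cite{CD}
later found a simpler proof.

The degree condition says that one particular tree with $m$ edges, the star,
is not a subgraph. However, the extremal graph, which consists of $a$ disjoint
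copies of $K_m$ and one $K_b$, contains no tree with $m$ edges at all. This
suggests a much stronger statement, which was proposed by Alon and Shikhelman
\cite{AS} and formulated as follows by Gerbner and Palmer \cite{GP}. We call a
graph \emph{$T$-free} if it has no subgraph isomorphic to $T$.

\begin{CONJ}\label{conj:main}
  Let $t\geq3$, let $T$ be a tree with $m$ edges, and let $n=am+b$ with
  $0\leq b<m$. Then every $T$-free graph $G$ on $n$ vertices satisfies
  $k_t(G)\leq a\binom mt+\binom bt$.
\end{CONJ}

The conjecture is known for paths \cite{CC} and double stars \cite{Ge}, and
Zhao and Peng \cite{ZP} proved it when at least $m/2-1$ leaves of $T$ share a
neighbor. For arbitrary trees, the case $b=0$ follows from the recently proved
Erd\H{o}s--S\'os conjecture (Theorem \ref{thm:es} below), by an argument of
Gerbner, Methuku and Palmer \cite{GMP}. For general $b$, all previous results
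for arbitrary trees need $t$ to grow with $m$. Zhou and Yuan \cite{ZY} treated
$t=m-1$ and $t=m-2\geq5$, and Cheng and Tang \cite{CT} covered all $t>2m/3$.
The best result so far is due to Zhao and Peng \cite{ZP}, who proved the
conjecture for large $m$ and $t\geq C\log m$, where $C$ is an absolute
constant. We remove the dependence on $m$.

\begin{THM}\label{thm:main}
  Let $t\geq1000$, let $T$ be a tree with $m$ edges, and let $n=am+b$ with
  $0\leq b<m$. Then every $T$-free graph $G$ on $n$ vertices satisfies
  \[
    k_t(G)\leq a\binom mt+\binom bt .
  \]
  When $t\leq m$, equality holds if and only if $G$ is the disjoint union of
  $a$ copies of $K_m$ and a $b$-vertex graph, which is complete if $b\geq t$.
\end{THM}

In particular, for $t\geq1000$ and $\delta\leq n/2$, the inequality
$i_t(G)\leq i_t(K_{\delta,n-\delta})$ of \cite{GLS} holds as soon as the
complement of $G$ omits some tree with $n-\delta$ edges. Conjecture
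\ref{conj:main} remains open for $3\leq t<1000$.

\section{Proof}

Fix $T$ and $t$, and let $F(n)$ denote the bound in Theorem \ref{thm:main}.
For a set $X$ of vertices, $d_X(v)$ is the number of neighbors of $v$ in $X$,
and $e(X,Y)$ is the number of edges between $X$ and a disjoint set $Y$. The
closed neighborhood of $v$ is $N[v]=N(v)\cup\{v\}$. For real $y$, we put
$\binom yj=y(y-1)\cdots(y-j+1)/j!$ if $y\geq j-1$, and $\binom yj=0$
otherwise. This is nondecreasing in $y$, and comparing factors gives
\begin{equation}\label{eq:ratio}
  \binom yj\leq\Big(\frac yz\Big)^j\binom zj\qquad\text{for }0<y\leq z .
\end{equation}

We rely on two results. The first is the Erd\H{o}s--S\'os conjecture, whose
proof was found by GPT-6 Astra; see \cite[Appendix B.4]{AB} and \cite{RS}. The
second is the theorem of Chase \cite{Ch}, in the strict form given in
\cite[Lemma 2.4]{ZP}.

\begin{THM}\label{thm:es}
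  Every graph of average degree greater than $j-2$ contains every tree on $j$
  vertices, and hence every forest on at most $j$ vertices.
\end{THM}

\begin{THM}\label{thm:chase}
  Let $3\leq t\leq m\leq n$. If an $n$-vertex graph $G$ has maximum degree
  less than $m$ and contains no $K_m$, then $k_t(G)<F(n)$.
\end{THM}

Our main theorem reduces to the analogous statement for $T$-free graphs.

\begin{PROP}\label{prop:main}
  Let $1000\leq t\leq2m/3$. If $G$ is a $T$-free graph on $n\geq m$ vertices
  which contains no $K_m$, then $k_t(G)<F(n)$.
\end{PROP}

\noindent\textbf{Remark.} This implies Theorem \ref{thm:main}. The theorem is
trivial for $t>m$, and for $2m/3<t\leq m$ it is the result of Cheng and Tang
\cite[Theorem 1.2]{CT}, including the cases of equality. In the remaining
range, note that every $K_m$ in a $T$-free graph is a component, since an edge
leaving it would complete a copy of $T$. Remove all of these components. If at
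least $m$ vertices remain, the proposition gives strict inequality. Otherwise
exactly $b$ vertices remain, and they span at most $\binom bt$ cliques of size
$t$, with equality precisely when $b<t$ or they form a clique.

\medskip

As in \cite{Ch,CD}, we look for a set of vertices which meets few cliques, and
as in \cite{ZP}, we first discard vertices which lie in few cliques. The
argument of \cite{ZP} pays for all discarded vertices at once, and this is
why it needs $t\geq C\log m$. We instead find a set $X$ which is close to a
$K_m$, and show that the number of edges leaving $X$ is at most a constant
times the number of edges by which it differs from $K_m$. The idea of
splitting $T$ at one vertex and treating small dense subgraphs of the host
separately appears in the work of Havet, Reed, Stein and Wood \cite{HRSW}.

From now on, $G$ is a counterexample to Proposition \ref{prop:main} with the
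fewest vertices. Clearly $n>m\geq1500$. It is convenient to write $n=am+b$
with $1\leq b\leq m$, which does not change the formula for $F(n)$. Let
$\kappa(S)$ be the number of $t$-cliques which meet a nonempty set $S$ of
vertices. By minimality, $k_t(G-S)\leq F(n-|S|)$. Also,
$F(j+1)-F(j)=\binom i{t-1}$, where $i$ is the residue of $j$ modulo $m$.
Therefore
\begin{equation}\label{eq:min}
  \kappa(S)\geq F(n)-F(n-|S|)\geq\binom{\min\{|S|,m\}}t .
\end{equation}
Since $\binom m{j-1}\leq\frac{3t}m\binom mj$ for $j\leq t$, inequality
\eqref{eq:ratio} gives
\begin{equation}\label{eq:binom}
  m^i\binom{\theta m}{t-i}\leq(3t)^i\,\theta^{t-i}\binom mt
  \qquad\text{for }0<\theta\leq1\text{ and }i\in\{2,3\}.
\end{equation}
Each numerical inequality in $t$ below holds at $t=1000$ and only improves as
$t$ grows.

Put $h=m/30$. A nonempty set of at most $m$ vertices is \emph{dense} if it
induces a subgraph of minimum degree at least $m-h$.

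\begin{LEMMA}\label{lem:core}
  There is a set $P$ of fewer than $m$ vertices such that $G_0=G-P$ has the
  following properties.
  \begin{enumerate}
    \item[(i)] If $v$ has degree less than $m$ in $G_0$, then its closed
      neighborhood in $G_0$ contains a dense set. In particular, $G_0$ has
      minimum degree at least $m-h$.
    \item[(ii)] $G_0$ contains a dense set with at least $0.98m+1$ vertices.
    \item[(iii)] For $X\subseteq V(G_0)$, at most
      $e(X,P)\cdot m\binom{m-h}{t-3}$ of the $t$-cliques of $G$ meet both $X$
      and $P$.
    \item[(iv)] If $P\neq\emptyset$, then $b\leq0.975m+1$.
  \end{enumerate}
\end{LEMMA}

\begin{proof}
  Call a vertex $v$ of a graph \emph{$D$-removable} if its degree is less than
  $m$ and no nonempty subset of $N[v]$ induces minimum degree at least $D$. In
  that case $N(v)$ can be ordered so that each vertex has fewer than $D$ later
  neighbors. Hence $N(v)$ spans at most $m\binom D{j-1}$ cliques of size $j$.

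  Starting from $G$, delete $(m-h)$-removable vertices one at a time for as
  long as possible, and let $P$ be the set of deleted vertices. Then (i)
  holds. A clique as in (iii) is determined by an edge from its first deleted
  vertex $v$ to $X$, together with a $(t-2)$-clique in the neighborhood that
  $v$ had when it was deleted. This gives (iii).

  Now continue by deleting $0.98m$-removable vertices for as long as possible.
  In both stages, each vertex was $0.98m$-removable when it was deleted. If at
  least $m$ vertices were deleted in all, then by \eqref{eq:binom} the set $S$
  of the first $m$ would satisfy
  \[
    \kappa(S)\leq m^2\binom{0.98m}{t-2}\leq9t^2\,0.98^{t-2}\binom mt<\binom mt,
  \]
  contrary to \eqref{eq:min}. So $|P|<m$, and the final graph is nonempty. By
  Theorem \ref{thm:es} it has a vertex of degree less than $m$. This vertex is
  not $0.98m$-removable, which proves (ii).

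  Finally, applying \eqref{eq:min} to the first vertex of $P$ gives
  $\binom{b-1}{t-1}\leq m\binom{m-h}{t-2}$. If $b>0.975m+1$, then
  $b-2\geq0.974m$, and \eqref{eq:ratio} yields the contradiction
  \[
    \binom{b-1}{t-1}=\frac{b-1}{t-1}\binom{b-2}{t-2}
    \geq\frac{0.975m}t\Big(\frac{0.974}{29/30}\Big)^{t-2}\binom{m-h}{t-2}
    >m\binom{m-h}{t-2}. \qedhere
  \]
\end{proof}

Given a dense set $Z\subseteq V(G_0)$, repeatedly add to it a vertex of $G_0$
with at least $5m/6$ neighbors in the current set, until there is none. We
call the result $X$ the \emph{cluster} of $Z$. If $j$ vertices were added,
then Theorem \ref{thm:es} gives $|Z|(m-h)+5jm/3\leq m(|Z|+j)$, so
$j\leq m/20$. Consequently
\[
  m-h+1\leq|X|\leq1.05m,
\]
and every vertex of $X$ has more than $m/2$ neighbors in $Z$. Moreover, every
vertex of $G_0-X$ has more than $m-h-5m/6=4h$ neighbors in $G_0-X$.

Next we split the tree. Choose a vertex $x$ such that every component of $T-x$
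has at most $(m+1)/2$ vertices. Root $T$ at $x$, and call these components
\emph{branches}. The branches can be divided into two groups with at least
$m/3$ vertices each: either one branch is this large by itself, or we collect
branches until their total size reaches $m/3$. Let $A$ and $B$ be the vertex
sets of the two groups, where
\[
  m/3\leq|B|\leq m/2\leq|A|\qquad\text{and}\qquad|A|+|B|=m .
\]
An \emph{embedding of $B$ at $w$} is an embedding of the subtree
$T[B\cup\{x\}]$ in $G$ which maps $x$ to $w$. To embed \emph{greedily} is to
map one new vertex at a time to an unused neighbor of the image of its parent.

\begin{LEMMA}\label{lem:cluster}
  Every vertex of a cluster $X$ has fewer than $h$ neighbors in $G_0-X$, and
  hence more than $m-2h$ neighbors in $X$. Every vertex of degree at least $m$
  in $G_0$ belongs to some cluster.
\end{LEMMA}

\begin{proof}
  We work in $G_0$, and begin with two observations. First, if $X$ is the
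  cluster of $Z$, then every dense set $Z'$ with $|Z'\cap Z|\geq m/4$ lies in
  $X$. Indeed, let $j=|Z'\setminus Z|\leq3m/4$. At least $j(m-h)-j^2/2$ edges
  inside $Z'$ meet $Z'\setminus Z$. So Theorem \ref{thm:es}, applied to
  $Z\cup Z'$, gives
  \[
    |Z|(m-h)+2j(m-h)-j^2\leq m(|Z|+j),
  \]
  and thus $j(m-2h-j)\leq hm$. This fails at $j=2h$ and at $j=3m/4$, and by
  concavity it fails in between. Hence $j<2h$, and each vertex of $Z'$ has
  more than $m-3h>5m/6$ neighbors in $Z$.

  Second, any embedding of a subtree of $T$ extends to one whose image $U$
  contains a dense set $Z'$ with $|U\setminus Z'|<h$. To see this, extend it
  as far as possible. Since $G_0$ is $T$-free, we stop with $|U|\leq m$ and
  with $N[v]\subseteq U$ for some $v$. Now Lemma \ref{lem:core}(i) provides
  $Z'$.

  Suppose that $X$ is the cluster of $Z$, and that some embedding of $B$ at a
  vertex $w$ maps exactly $j<h$ vertices of $B$ outside $Z$. We claim that $w$
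  has fewer than $j+h$ neighbors outside $X$. If not, then since $G_0-X$ has
  minimum degree greater than $4h$, we can go on to embed $\lceil h\rceil$
  vertices of $A$ greedily in $G_0-X$. Extend further to obtain $U$ and $Z'$
  as in the second observation. Then $|Z'\cap Z|>|B|-2h>m/4$, so
  $Z'\subseteq X$ by the first. But at least $h$ vertices of $U$ lie outside
  $X$, which contradicts $|U\setminus Z'|<h$ and proves the claim.

  If $w\in X$, then $B$ can be embedded at $w$ greedily inside $Z$, and the
  claim with $j=0$ gives the first assertion. If $w$ has degree at least $m$,
  embed $B$ at $w$ greedily in $G_0$. By the second observation, some dense
  set misses fewer than $h$ vertices of the image. By the claim, $w$ has more
  than $m-2h$ neighbors in the cluster of this set, so it belongs to that
  cluster.
\end{proof}

For the next four lemmas, fix a cluster $X$. Let $H$ be the complement of
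$G[X]$, let $\eta$ be the average degree of $H$, and put
\[
  s=|X|,\qquad s'=\min\{s,m\},\qquad\sigma=\eta+(m-s').
\]
Thus $\sigma$ measures how far $G[X]$ is from $K_m$, and $\sigma>0$ because
$G$ contains no $K_m$. Theorem \ref{thm:es} shows that $s-\eta\leq s'$. By
Lemma \ref{lem:cluster}, all degrees in $H$ are less than $s-14m/15$, which is
at most $\min\{s/9,\,0.12m\}$.

To count the cliques inside $X$, we use Lov\'asz's form of the Kruskal--Katona
theorem \cite[Exercise 13.31]{Lo}, a tool that was also used in \cite{GLS}.

\begin{THM}\label{thm:kk}
  Let $t\geq4$ be an integer and let $y\geq4$ be real. A graph with at most
  $\binom y4$ cliques of size $4$ has at most $\binom yt$ cliques of size $t$.
\end{THM}

\begin{LEMMA}\label{lem:inside}
  We have $k_t(G[X])\leq\binom{s'-\eta/15}t$.
\end{LEMMA}

\begin{proof}
  The graph $H$ has $e=\eta s/2\leq s^2/18$ edges. At most $es/9$ pairs of its
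  edges share a vertex, and at most $es^2/36$ pairs are disjoint. Since
  $s>1450$, inclusion--exclusion shows that the number of $4$-subsets of $X$
  containing an edge of $H$ is at least
  \[
    e\binom{s-2}2-\frac{es}9(s-3)-\frac{es^2}{36}\geq0.358es^2=0.179\eta s^3 .
  \]
  On the other hand,
  $\binom s4-\binom{s-16\eta/15}4\leq\frac{16\eta}{15}\cdot\frac{s^3}6
  \leq0.178\eta s^3$. Hence $k_4(G[X])\leq\binom{s-16\eta/15}4$. The lemma
  follows from Theorem \ref{thm:kk} and $s-\eta\leq s'$.
\end{proof}

We turn to the edges which leave $X$. The key point is that only a limited
part of $B$ can be embedded outside $X$, since otherwise there is room for $A$
inside.

\begin{LEMMA}\label{lem:gain}
  If an embedding of $B$ at a vertex $w\in X$ uses $g$ vertices outside $X$,
  then $d_X(w)+g\leq m-1+3\eta$.
\end{LEMMA}

\begin{proof}
  Let $W$ be the set of unused neighbors of $w$ in $X$. Then
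  $d_X(w)+g\leq|W|+|B|$, so it suffices to show that $|W|\leq|A|-1+3\eta$. We
  may assume $|W|\geq|A|\geq m/2$. A copy of the forest $T[A]$ in $G[W]$ would
  complete a copy of $T$. So by Theorem \ref{thm:es}, $G[W]$ has average
  degree at most $|A|-2$. Counting the edges of $H$ inside $W$, we get
  $|W|(|W|-|A|+1)\leq\eta s$, and $s\leq3|W|$ finishes the proof.
\end{proof}

Call a branch \emph{nontrivial} if it has at least two vertices. We shall use
the following fact twice.
\begin{equation}\label{eq:branches}
  \parbox{0.85\textwidth}{\emph{If some $w\in X$ has degree at least $m$ in
  $G$, then $T$ is not a star, and the nontrivial branches in $B$ have more
  than $4m/15$ vertices in total.}}
\end{equation}
Indeed, it is enough to show that $x$ is adjacent to fewer than $2h=m/15$
leaves. If not, remove these leaves, and embed the rest of $T$ greedily in
$G[X]$ with $x$ at $w$. This is possible by Lemma \ref{lem:cluster}. Since $w$
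has degree at least $m$, the leaves can then be restored, a contradiction.

\begin{LEMMA}\label{lem:coreedges}
  At most $4\sigma s$ edges join $X$ to $G_0-X$. Moreover, if some vertex of
  $X$ has degree at least $m$ in $G_0$, then $\sigma\leq4\eta$.
\end{LEMMA}

\begin{proof}
  A vertex $w\in X$ of degree less than $m$ in $G_0$ has at most
  $m-1-d_X(w)\leq(m-s')+d_H(w)$ neighbors in $G_0-X$. So these vertices
  contribute at most $\sigma s$ edges in total.

  Now let $w\in X$ have degree at least $m$ in $G_0$, and let $c<h$ be its
  number of neighbors in $G_0-X$. Select $c$ nontrivial branches in $B$, or
  all of them if there are fewer. By \eqref{eq:branches}, the selected
  branches have at least $2c$ vertices in total. Map $x$ to $w$, and map their
  roots to neighbors of $w$ in $G_0-X$. As $G_0-X$ has minimum degree greater
  than $4h$, we can continue greedily there until $2c$ vertices of $B$ are
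  embedded. Embed the rest of $B$ greedily in $G_0$. Lemma \ref{lem:gain} gives
  $d_X(w)+2c\leq m-1+3\eta$, while $d_X(w)+c\geq m$. Hence $c<3\eta$, which
  proves the first assertion. Also $m-s\leq m-1-d_X(w)<c$, which proves the
  second.
\end{proof}

The vertices of $P$ may have very small degree, so they need a different
argument.

\begin{LEMMA}\label{lem:Pedges}
  We have $e(X,P)\leq400\sigma m$.
\end{LEMMA}

\begin{proof}
  If all vertices of $X$ have degree less than $m$ in $G$, then
  $e(X,P)\leq\sigma s$, as in the previous proof. So assume that some $u\in X$
  has degree at least $m$. In particular, \eqref{eq:branches} applies.

  We first show that $\sigma\geq1/4$. Otherwise $s=m$, because
  $s-m\leq\eta$ and $m-s\leq\sigma$, and $H$ has fewer than $m/8$ edges. So
  some $v\in X\setminus\{u\}$ is adjacent to all other vertices of $X$, and
  $G[X\setminus\{u,v\}]$ has average degree greater than $m-4$. Let $p$ and
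  $q$ be the second and third vertices of a longest path in $T$. All neighbors
  of $p$ other than $q$ are leaves. Deleting $p$, $q$ and these leaves gives a
  forest on at most $m-2$ vertices, which embeds in $G[X\setminus\{u,v\}]$ by
  Theorem \ref{thm:es}. Map $q$ to $v$ and $p$ to $u$, and then restore the
  leaves, using the degree of $u$. This is a copy of $T$, a contradiction.

  Suppose now that $e(X,P)>400\sigma m$, and let $g=\lfloor5\sigma\rfloor+1$.
  Since $e(X,P)<1.05m^2$, we have $5\sigma<g\leq9\sigma<m/30$. We will embed
  $B$ so that $g$ of its vertices land in $P$.

  We start by choosing these vertices. By \eqref{eq:branches}, more than
  $2m/15$ vertices of $B$ have depth at least $2$. The children of such
  vertices also have depth at least $2$, so at least half of them have at most
  one child. Hence there is a set $Y$ of $g$ vertices of $B$, each with depth
  at least $2$ and at most one child, whose depths all have the same parity.
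  Let $Y'$ be the set of their neighbors in $T$. Then $Y'$ is an independent
  subset of $B\setminus Y$, and $|Y'|\leq2g$.

  Next we prepare the host graph. Split $X$ into ten parts of size at most
  $0.11m$. One part sends more than $40\sigma m$ edges to $P$, and these edges
  form a bipartite graph on fewer than $1.11m$ vertices. It has a subgraph
  $\Gamma$ of minimum degree at least $36\sigma\geq4g$, with sides
  $X_1\subseteq X$ and $P_1\subseteq P$. Let $R$ consist of the vertices of
  $X\setminus X_1$ which are adjacent to at least half of $X_1$. Each of them
  has at least $2g$ neighbors in $X_1$. As all degrees in $H$ are below
  $0.12m$, fewer than $0.24m$ vertices of $X\setminus X_1$ lie outside $R$,
  and so $|X\setminus R|<0.35m$. It follows that every vertex of $X$ has more
  than $m/2$ neighbors in $R$. Also $|R|>s/2$, so some $w\in R$ has
  $d_H(w)\leq2\eta$.

  Embed $B$ at $w$ greedily, placing $Y$ in $P_1$, placing $Y'$ in $X_1$, and
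  placing all other vertices in $R$. There is always an unused neighbor
  available. The parent of a vertex of $Y$ is placed in $X_1$, and so has at
  least $4g$ neighbors in $P_1$. The parent of a vertex of $Y'$ is placed in
  $P_1$ or in $R$, and so has at least $2g$ neighbors in $X_1$. The parent of
  any other vertex is placed in $X$, and so has more than $|B|$ neighbors in
  $R$. Now Lemma \ref{lem:gain} gives $s-1-2\eta+g\leq m-1+3\eta$. Thus
  $g\leq5\sigma$, a contradiction.
\end{proof}

It remains to compare these estimates with \eqref{eq:min}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
  Let $X$ be any cluster. The ends of an edge between $X$ and $G_0-X$ have
  fewer than $5m/6$ common neighbors in $X$, and fewer than $h$ in $G_0-X$.
  As $5m/6+h<0.87m$, Lemmas \ref{lem:core}(iii) and \ref{lem:coreedges} give
  \begin{equation}\label{eq:cross}
    \kappa(X)-k_t(G[X])\leq4\sigma s\binom{0.87m}{t-2}
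      +e(X,P)\cdot m\binom{m-h}{t-3}.
  \end{equation}

  Suppose first that $P=\emptyset$. By Theorem \ref{thm:chase}, some vertex
  has degree at least $m$, and by Lemma \ref{lem:cluster} we may choose $X$ to
  contain it. Then $0<\sigma\leq4\eta$ by Lemma \ref{lem:coreedges}. Lemma
  \ref{lem:inside}, \eqref{eq:ratio} and \eqref{eq:cross} now yield
  \[
    \kappa(X)\leq\Big(1-\frac\eta{15s'}\Big)\binom{s'}t
      +16\eta s\binom{0.87m}{t-2}.
  \]
  Since $s'-2\geq0.96m$ and $s\leq1.05s'$, we also have
  \[
    \binom{s'}t\geq\Big(\frac{s'}t\Big)^2\binom{s'-2}{t-2}
    \geq\Big(\frac{s'}t\Big)^2\,1.1^{t-2}\binom{0.87m}{t-2}
    >240ss'\binom{0.87m}{t-2}.
  \]
  Therefore $\kappa(X)<\binom{s'}t$, contrary to \eqref{eq:min}.

  This leaves the case $P\neq\emptyset$. Let $X$ be the cluster of the set
  from Lemma \ref{lem:core}(ii). By part (iv) of that lemma,
  $s-b\geq0.005m$. We claim that
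  \begin{equation}\label{eq:budget}
    \kappa(X)\geq\binom mt-0.01\left[\binom mt-\binom{s'}t\right].
  \end{equation}
  For $s\geq m$ this is immediate from \eqref{eq:min}. For $s<m$, it follows
  from \eqref{eq:min}, \eqref{eq:ratio} and $0.995^{t-1}<0.01$, because
  \[
    F(n)-F(n-s)=\binom mt-\sum_{i=0}^{m-s-1}\binom{b+i}{t-1}
    \geq\binom mt-0.995^{t-1}\sum_{i=0}^{m-s-1}\binom{s+i}{t-1},
  \]
  and the last sum equals $\binom mt-\binom st$. By Lemma \ref{lem:inside},
  $k_t(G[X])$ is at most $\binom{s'}t$, and also at most
  $\binom{m-\sigma/15}t\leq(1-\frac\sigma{15m})\binom mt$. So
  \eqref{eq:budget} gives
  \[
    \kappa(X)-k_t(G[X])\geq0.99\left[\binom mt-k_t(G[X])\right]
    \geq0.066\,\frac\sigma m\binom mt .
  \]
  On the other hand, \eqref{eq:cross}, Lemma \ref{lem:Pedges} and
  \eqref{eq:binom} give
  \[
    \kappa(X)-k_t(G[X])
    \leq\left[38t^2\,0.87^{t-2}+10800t^3\Big(\frac{29}{30}\Big)^{t-3}\right]
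      \frac\sigma m\binom mt
    \leq0.03\,\frac\sigma m\binom mt .
  \]
  Since $\sigma>0$, these two bounds are incompatible.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The constant $1000$ can be lowered by more careful estimates, but our method
does not reach the full range of Conjecture \ref{conj:main}. None of the
embedding arguments above involves $t$. We use the size of $t$ to find a dense
set, and to ensure that an edge leaving a cluster lies in far fewer cliques
than an edge of $K_m$ does.

For triangles there is a real obstacle to the first of these steps. Let
$n=m+b$, and take the complement of a $b$-regular triangle-free graph on $n$
vertices. Its maximum degree is $m-1$, and the computation in
\cite[Section 2]{GLS} shows that it has exactly
$\binom m3+\binom b3-b(m-b)/2$ triangles. It is therefore very close to
extremal, yet when $b$ is about $m/2$ it need not contain any dense set. A
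proof for $t=3$ will have to deal with small perturbations of such graphs, and
this seems to us the main difficulty that remains.

\end{document}
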